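\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\AGM}{\operatorname{AGM}}

\begin{document}

\title{The sharp step-size condition for an energy decay and maximum-principle preserving scheme for the time fractional Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Huang, Alikhanov and Yin discretized the time-fractional Allen-Cahn (tFAC) equation by the shifted fractional trapezoidal rule (SFTR). Their scheme dissipates a modified energy, and their condition for the maximum-principle bounds a mesh ratio by $2\alpha^2/(1+\alpha)$, where $\alpha$ is the fractional order. We replace this condition by a necessary and sufficient one. Whenever $\tau^\alpha$ is below an absolute constant, the scheme preserves the maximum-principle if and only if the diagonal entry of an explicit resolvent is at least $1/2$. Under mesh refinement the critical ratio tends to $1.176\ldots$ for every $\alpha\in(0,1)$. On arbitrary grids we determine the admissible size of $\tau^\alpha$ up to an absolute factor, and we correct the earlier theorem on coarse grids.
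\end{abstract}

\section{Introduction}
Phase separation with memory is often modeled by the tFAC equation
\begin{equation}\label{tfac}
\partial_t^\alpha u=\varepsilon^2\Delta u-(u^3-u),\qquad u(\cdot,0)=u_0,
\end{equation}
posed here on a square with periodic boundary conditions. The operator $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. Solutions dissipate a modified energy with a history term \cite{LTZ21}. They also obey the maximum-principle: $|u_0|\le1$ implies $|u|\le1$ \cite{DYZ,TYZ}.

Many schemes reproduce one or both of these properties. Stabilized L1 schemes preserve the bound unconditionally \cite{TYZ,ZF}. For schemes of Crank-Nicolson or L2-1$_\sigma$ type, sufficient step-size conditions are given in \cite{LTZ20,LTZ21,ZF,ZZF}. Zhang, Huang, Alikhanov and Yin \cite{ZHAY} used the second-order SFTR with shift $\frac12$. For a time step $\tau$ and a mesh size $h$, set
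\begin{equation}\label{kb}
\omega_0=\Big(\frac{2\alpha}{1+\alpha}\Big)^\alpha,\qquad k=\frac{\tau^\alpha}{\omega_0},\qquad b=\frac{2k\varepsilon^2}{h^2},\qquad p=\frac{2\alpha^2}{1+\alpha}.
\end{equation}
In this notation, their main results assert energy decay, and the maximum-principle for $k<2$ and $b<p$. The bound on $b$ degenerates as $\alpha\to0$.

That bound comes from asking each earlier time level to enter the update with a nonnegative weight. For the classical Crank-Nicolson method, positivity concerns a single matrix, and sharp thresholds are known for the one-dimensional heat equation \cite{HR}; see also \cite{STW}. With memory, positivity of the first step does not obviously control later steps. We prove that it does, although the previous level then carries a negative weight.

Our contributions are the following. Let $g$ be the diagonal entry of $((1+k)I-\frac{k\varepsilon^2}2\Delta_h)^{-1}$.
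\begin{itemize}
\item There is an absolute constant $k_0>0$ such that, for all $\alpha\in(0,1)$ and $k\le k_0$, the maximum-principle holds \emph{if and only if} $g\ge\frac12$ (Theorem \ref{main}). As $h\to0$, the critical $b$ tends to the root $b_*=1.176\ldots$ of $\AGM(1,1+2b_*)=2$, where $\AGM$ is the arithmetic-geometric mean.
\item On every grid, $g\ge\frac12$ is necessary and $g\ge\frac1{1+p}$ is sufficient (Theorem \ref{all}). The admissible size of $\tau^\alpha$ is comparable to $\min\{1,h^2/\varepsilon^2\}$, uniformly in $\alpha$ (Corollary \ref{cor}).
\end{itemize}
We do not compute $k_0$, and the value given by our proof would be very small. For $k>k_0$, the range $\frac12\le g<\frac1{1+p}$ is left open in general.

Section \ref{s2} develops the positivity properties of the kernels. Section \ref{s3} recalls the scheme and its energy law and proves the step-size conditions. Section \ref{s4} compares them with \cite{ZHAY}, and Section \ref{s5} concludes.

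\section{SFTR and positivity of its kernels}\label{s2}
The SFTR-$\frac12$ formula is $\partial_\tau^{\alpha,n-\frac12}\phi=\tau^{-\alpha}\sum_{m=0}^n\omega_m(\phi^{n-m}-\phi^0)$, where $\sum\omega_m\xi^m=\omega_0w(\xi)$ and
\[
w(\xi)=\Big(\frac{1-\xi}{1-r\xi}\Big)^\alpha=1-\sum_{n\ge1}p_n\xi^n,\qquad r=\frac{1-\alpha}{1+\alpha}.
\]
Then $p_1=p$. We write
\[
q(\xi)=\frac{w(\xi)}{1-\xi}=\sum_{n\ge0}q_n\xi^n,\qquad \hat p(\xi)=\sum_{n\ge2}p_n\xi^n,
\]
\[
a=q_1=1-p,\qquad \beta=\frac{1+5a}{11},\qquad c=\sqrt\beta\in(0.3,0.74).
\]
Inequalities between vectors or matrices are entrywise. For power series, $\succeq$ denotes coefficientwise inequality.

\begin{lemma}\label{weights}
The $p_n$ are the moments $\int_r^1t^{n-1}d\mu(t)$ of a positive measure, and the $q_n$ are the moments of a probability measure on $[r,1]$. Moreover:
\begin{enumerate}
\item[(i)] $1/q=1-a\xi-\psi$ with $\psi\succeq0$;
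\item[(ii)] $p_{n+1}/p_n$ and $q_n/q_{n-1}$ are at least $1-\alpha$ for $n\ge1$, and at least $\beta+\frac1{14}$ for $n\ge2$;
\item[(iii)] $p_2\ge\frac23a(1-a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w$ is analytic off $[1,1/r]$ and bounded at infinity. Collapsing Cauchy's integral onto the cut gives
\begin{equation}\label{cut}
p_n=\frac{\sin\pi\alpha}{\pi}\int_1^{1/r}\Big(\frac{x-1}{1-rx}\Big)^\alpha x^{-n-1}dx .
\end{equation}
Since $w(1)=0$, we have $q_n=\sum_{m>n}p_m=\int t^n(1-t)^{-1}d\mu$ and $q_0=1$. Both sequences are therefore log-convex. By Kaluza's theorem \cite{Ka}, the reciprocal of a series with positive log-convex coefficients has nonpositive coefficients after the constant term. This gives (i), which was also obtained in \cite{ZHAY}. Direct expansion yields
\[
\frac{p_2}{p_1}=1-\alpha,\qquad \frac{p_3}{p_2}=\frac{3-2\alpha^2}{3(1+\alpha)}=\beta+\frac{15-18\alpha+8\alpha^2}{33(1+\alpha)}\ge\beta+\frac5{66}.
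\]
Log-convexity and summation give (ii). Finally, $a=(1-\alpha)\frac{1+2\alpha}{1+\alpha}\le\frac32(1-\alpha)$ gives (iii).
\end{proof}

The next lemma concerns partial sums of Meixner polynomials. It is a discrete counterpart of the inequality $\sum_{m\le n}(-1)^mL_m(x)\ge0$, $x\ge0$, of Askey and Gasper \cite{AG}. The quantity $J_n$ in its proof imitates Mammana's quadratic identity for third-order differential equations.

\begin{lemma}\label{meixner}
For $0.3\le c<1$ and every integer $j\ge0$,
\[
\frac{(1+\xi)^j}{(1+c^2\xi)^{j+1}(1-c\xi)}\succeq0 .
\]
\end{lemma}
\begin{proof}
Put $x=c\xi$ and $(c+x)^j(1+cx)^{-j-1}=\sum v_nx^n$. We must show that $s_n=\sum_{m\le n}v_m\ge0$. The case $j=0$ is clear, so let $j\ge1$. Set $\rho=\frac{1-c}{1+c}\le\frac7{13}$, $j'=j+\frac12$ and $v_{-1}=s_{-1}=0$. Logarithmic differentiation gives
\begin{equation}\label{rec}
(n+1)v_{n+1}+nv_{n-1}=e_nv_n,\qquad e_n=\frac{j(1-c^2)}c-c-\Big(c+\frac1c\Big)n .
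\end{equation}

\emph{Small $n$.} Let $d=(1-c)^2/c$ and $\ell_n=e_n+2n+1=d(j'/\rho-\frac12-n)$. Put $X_n=\ell_n+\ell_{n+1}$. By \eqref{rec},
\[
m_n:=\ell_ns_{n-1}+n(v_n+v_{n-1})=\ell_ns_n-(n+1)(v_{n+1}+v_n).
\]
Hence $m_{n+1}+m_n=X_ns_n$ and $m_{n+1}-m_n=2(n+1)(s_{n+1}-s_{n-1})-ds_n$. So $J_n=2nX_{n-1}s_ns_{n-1}-m_n^2$ satisfies $J_0=0$ and
\[
J_{n+1}-J_n=2(X_n-2nd)s_ns_{n-1}+dX_ns_n^2 .
\]
As long as $X_n-2nd=d(2j'/\rho-2-4n)$ is positive, induction from $s_0=c^j$ gives $J_{n+1}>0$ and hence $s_{n+1}>0$. This covers all $n<\frac{j'}{2\rho}+\frac12$.

\emph{A uniform bound.} Let $s=\sqrt{1-c^2}$. The number $v_n$ is the coefficient of $x^ny^j$ in $((1+cx)(1-cy)-s^2xy)^{-1}$. By MacMahon's master theorem, it is also the coefficient of $x^ny^j$ in $(-cx+sy)^n(sx+cy)^j$. On the torus $|x|^2=\frac n{n+j}$, $|y|^2=\frac j{n+j}$, the squared moduli of the two linear forms add up to $1$. By the arithmetic-geometric mean inequality, this polynomial has modulus at most $|x|^n|y|^j$ there. Thus $|v_n|\le1$.

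\emph{Large $n$.} Let $L=n+1\ge\frac{j'}{2\rho}+\frac32$. Since $\sum v_m=\frac1{1+c}$, it suffices to show that $\Sigma=(1+c)|\sum_{m\ge L}v_m|\le1$. With $\delta_m=m+\frac12-j'\rho$, relation \eqref{rec} reads
\[
\frac{(1+c)^2}c\,\delta_mv_m=m(v_m-v_{m-1})-(m+1)(v_{m+1}-v_m).
\]
Put $\delta=\delta_L$ and $\gamma=(1-2\rho^2)^{-1}$. The lower bound on $L$ gives
\[
\delta\ge\max\Big\{2,\frac3{4\rho}\Big\},\qquad L\le\gamma\Big(\delta-\frac12-3\rho^2\Big),\qquad L+1\le\gamma(\delta+1).
\]
Summation by parts yields
\[
\frac{(1+c)^2}c\sum_{m\ge L}v_m=\frac L\delta(v_L-v_{L-1})-\sum_{m>L}\frac m{\delta_m\delta_{m-1}}(v_m-v_{m-1}).
\]
The weights in the last sum decrease to $0$, so its modulus is at most twice the first weight. If $|v_L-v_{L-1}|\le2\theta$, then
\[
\Sigma\le(1-\rho)\Big[\frac{\theta L}\delta+\frac{L+1}{\delta(\delta+1)}\Big]\le(1-\rho)\gamma\Big[\theta+\frac{1-\theta(\frac12+3\rho^2)}\delta\Big].
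\]
For $\rho\le\frac12$ take $\theta=1$. Since $\frac23-4\rho^2\le1-2\rho$, the bracket is at most $1+\rho(1-2\rho)$, and so $\Sigma\le1$. For $\rho>\frac12$ we have $c<\frac13$, and Parseval's identity gives $\sum v_m^2=(1-c^2)^{-1}\le\frac98$. We may then take $\theta=\frac34$, and $\Sigma\le\frac12\cdot\frac{169}{71}\cdot\frac{25}{32}<1$.
\end{proof}

From now on $c=\sqrt\beta$. Let $\A$ be the coefficientwise closure of the finite sums $\sum_j\phi_j(\xi)\big(\frac{1+\xi}{1+\beta\xi}\big)^j$ with $\phi_j\succeq0$. It is closed under sums and products. By Lemma \ref{meixner},
\begin{equation}\label{cone}
\frac{\phi}{(1+\beta\xi)(1-c\xi)}\succeq0\qquad\text{for all }\phi\in\A .
\end{equation}
For $\lambda>0$ define
\[
D_\lambda=w+\lambda(1+\xi)=(1+\lambda)(1+\beta_\lambda\xi)-\hat p,\qquad \beta_\lambda=\frac{\lambda-p}{1+\lambda},\qquad T_\lambda=\frac{1+\xi}{D_\lambda}.
\]
Note that $\beta=\beta_{6/5}$.

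\begin{lemma}\label{absorb}
There is $\eta_*(\alpha)\in(0,0.009]$, bounded away from $0$ on compact subsets of $(0,1)$, with the following property. Let
\begin{equation}\label{eta}
\eta=\frac{\eta_0\xi}{1-c\xi},\qquad0\le\eta_0\le\eta_*(\alpha),
\end{equation}
and let $0<\lambda\le1.19$.
\begin{enumerate}
\item[(i)] For $i=0,1,2$ we have $(1-\eta)^i/D_\lambda\in\A/(1+\beta\xi)$, and hence $(1-\eta)^iT_\lambda\in\A$.
\item[(ii)] If $\phi\succeq0$ and $(1-\beta_\lambda\xi)\phi\succeq0$, then $\phi/D_\lambda\succeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\min\{0.01,p_2/2\}$ and $\lambda_1=\frac65-s$. Then $D_{\lambda_1}=(1+\lambda_1)(1+\beta\xi)(1-\Lambda)$, where
\[
(1+\lambda_1)\Lambda=\frac{(1-\beta\xi)\big(s(1-\beta)\xi+\hat p\big)}{1-\beta^2\xi^2}.
\]
The coefficients of $\xi$, $\xi^2$ and $\xi^n$ $(n\ge3)$ in the numerator are at least $s(1-\beta)$, $p_2/2$ and $p_{n-1}/14$. Restricting \eqref{cut} to $x\le\frac43$ shows that $(\frac43)^np_n$ is bounded away from $0$, locally uniformly in $\alpha$. Since $c<\frac34$, we can choose $\eta_*$ so that $\Lambda\succeq2\eta$. Then
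\[
\frac{(1-\eta)^i}{1-\Lambda}=1+\frac{\Lambda-1+(1-\eta)^i}{1-\Lambda}\succeq0 ,
\]
which proves (i) for $\lambda_1$. For smaller $\lambda$, use $D_\lambda^{-1}=D_{\lambda_1}^{-1}\sum_j((\lambda_1-\lambda)T_{\lambda_1})^j$.

For (ii), note that $1/D_\lambda\succeq0$ if $\beta_\lambda\le0$. Otherwise Lemma \ref{weights} shows that $(1-\beta_\lambda\xi)D_\lambda=(1+\lambda)(1-\beta_\lambda^2\xi^2)-(1-\beta_\lambda\xi)\hat p$ has a reciprocal $\succeq0$.
\end{proof}

Now set
\[
\chi_1=\frac{7+3a}{13},\qquad\chi_2=\frac{3a}{13},\qquad\bar\nu=\frac{12+7a}{25},\qquad v=\frac{1-c\xi}{1-\chi_1\xi-\chi_2\xi^2}=\sum v_n\xi^n .
\]
For $0\le a\le1$ we have the elementary inequalities
\begin{equation}\label{nubar}
c<\bar\nu<\chi_1-0.009,\qquad \bar\nu+\tfrac14\bar\nu^2<\chi_1+\chi_2 .
\end{equation}
The first amounts to $959-1277a+539a^2>0$. By convexity, the other two need only be checked at $a=0$ and $a=1$.

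\begin{lemma}\label{key}
For $0<\lambda\le2.1$ we have $1/((1-\bar\nu\xi)D_\lambda)\succeq0$ and $vT_\lambda\succeq0$.
\end{lemma}
\begin{proof}
\emph{The negative pole.} The function
\[
\Phi(t)=\frac{tD_\lambda(1/t)}{1+\lambda}=t+\beta_\lambda-\frac1{1+\lambda}\int\frac{s\,d\mu(s)}{t-s}
\]
maps the upper half-plane into itself, and $\Phi(t)\sim t$ at infinity. So $1/\Phi$ is the Cauchy transform of a compactly supported probability measure, whose moments are the coefficients of $(1+\lambda)/D_\lambda$. On $(-\infty,r)$ the function $\Phi$ is real and increasing, and $\Phi(0)=\frac\lambda{1+\lambda}>0$. The only mass on the negative axis is therefore one atom, of size $A\le1$, at a point $-\nu$. Consequently
\begin{equation}\label{atom}
\frac{1+\lambda}{D_\lambda}\succeq\frac A{1+\nu\xi}.
\end{equation}
From $\Phi(-\nu)=0$ and Jensen's inequality,
\[
\lambda(1-\nu)=(1+\nu)\,q(-1/\nu)\ge\frac{\nu(1+\nu)}{\nu+a}.
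\]
Thus $\nu<1$ and $2.1(1-\nu)a\ge3.1\nu^2-1.1\nu$. If $\nu>\bar\nu$, this gives $10.6\nu^2-12.2\nu+3.6<0$, which is impossible. So $\nu\le\bar\nu$, and \eqref{atom} proves the first claim.

\emph{Coefficients of index $n\ne2$.} We have $v_1=\chi_1-c>0$ and $v_n=\chi_1v_{n-1}+\chi_2v_{n-2}$ for $n\ge2$, so $v\succeq0$. Let $y_*=v_2-\frac14(1-v_1)^2$. Substituting $a=(11c^2-1)/5$ gives
\begin{align*}
65v_1&=32-65c+33c^2,\\
4225v_2&=829-2080c+4257c^2-2145c^3+1089c^4,\\
16900y_*&=2227-12610c+14981c^2-4290c^3+3267c^4 .
\end{align*}
Completing squares, we get
\begin{gather*}
v_2\ge0.196-0.493c+0.757c^2>0.115,\\
v_1+v_2\ge0.688-1.493c+1.264c^2>0.24,\\
16900y_*\ge2227-12610c+13572c^2>-703 .
\end{gather*}
In particular $v_2+v_3\ge\frac{20}{13}v_2>0.17$ and $y_*>-0.042$.

Let $\tilde y=v(1+\xi)/(1+\nu\xi)$ and $u_n=v_n-\nu v_{n-1}$. Then $\tilde y_0,\tilde y_1>0$ and
\[
\tilde y_2=v_2+(1-\nu)(v_1-\nu)\ge y_*,\qquad \tilde y_n=\nu^2\tilde y_{n-2}+u_n+u_{n-1}\quad(n\ge3).
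\]
Since $\nu<\chi_1$, we have $u_n\ge0$ for $n\ge2$. By \eqref{nubar},
\[
u_3+u_4=(\chi_1-\nu)(v_2+v_3)+\chi_2(v_1+v_2)\ge0.17(\chi_1+\chi_2-\nu)>0.042\nu^2 .
\]
Hence $\tilde y_4>0$, and $\tilde y_n\ge0$ for all $n\ne2$. By \eqref{atom}, the series $y=(1+\lambda)vT_\lambda$ satisfies $y\succeq A\tilde y$. Only $y_2$ remains.

\emph{The coefficient of index $2$.} By Lemma \ref{weights}(iii),
\[
y_2=v_2-(1-\beta_\lambda)(\beta_\lambda-v_1)+\frac{p_2}{1+\lambda},\qquad\frac{p_2}{1+\lambda}\ge\frac{a(1-a)}5=\frac{-6+77c^2-121c^4}{125}.
\]
If $c\ge\frac12$, we bound the product by $\frac14(1-v_1)^2$ and obtain
\[
y_2\ge0.083-0.747c+1.502c^2-0.254c^3-0.775c^4 .
\]
This polynomial is concave on $[0.5,0.74]$ and exceeds $0.004$ at both ends. If $c\le\frac12$, then $\beta_\lambda\le\beta_{2.1}=(9+22c^2)/31<\frac12$, so the product is largest at $\lambda=2.1$. This gives
\[
y_2\ge0.291-1.202c+1.336c^2+0.201c^3-0.567c^4\ge0.291-1.202c+1.29c^2>0 .\qedhere
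\]
\end{proof}

\begin{lemma}\label{source}
Let $0<\lambda_-\le0.3$, $0<\lambda_+\le2.07$ and $F=q/(D_{\lambda_-}D_{\lambda_+})$. For $\eta$ as in \eqref{eta},
\[
(1+\xi)F\in\frac{\frac14+\A}{1-c\xi},\qquad(1-\eta)F\succeq0 .
\]
\end{lemma}
\begin{proof}
Let $\bar F=q/(D_{0.3}D_{\lambda_+})$. By Lemma \ref{weights}(i),
\[
D_{0.3}/q=1.3(1-\chi_1\xi-\chi_2\xi^2)-0.3(1+\xi)\psi .
\]
So $q/D_{0.3}=\Omega/(1-\chi_1\xi-\chi_2\xi^2)$ with $\Omega\succeq0$. By Lemma \ref{key}, $(1-c\xi)(1+\xi)\bar F=\Omega vT_{\lambda_+}\succeq0$. Its constant term is at least $(1.3\cdot3.07)^{-1}>\frac14$.

Next, $(1-\eta)\bar F$ is a series $\succeq0$ times
\[
\frac{1-\eta}{(1-\chi_1\xi)D_{\lambda_+}}=\frac{1-\eta}{1-\eta'}\cdot\frac1{(1-\bar\nu\xi)D_{\lambda_+}},\qquad\eta'=\frac{(\chi_1-\bar\nu)\xi}{1-\bar\nu\xi}.
\]
Here $\eta'\succeq\eta$ by \eqref{nubar}, so both factors are $\succeq0$. This proves both claims for $\bar F$.

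In general, $F=\bar F\sum_j((0.3-\lambda_-)T_{0.3})^j=\bar F(1+T_{0.3}\phi)$ with $\phi\in\A$. This gives the first claim. The second follows since $(1+\xi)\bar F\cdot\phi\cdot(1-\eta)/D_{0.3}\succeq0$ by \eqref{cone} and Lemma \ref{absorb}.
\end{proof}

\begin{remark}\label{zero}
We also need the endpoint $\alpha=0$, where $w=1$, $\hat p=0$, $a=1$ and $\beta=\frac6{11}$. Take $\eta=0$, and $s=0$ in the proof of Lemma \ref{absorb}. The proofs of Lemmas \ref{absorb} and \ref{key} then apply, with $\nu=\frac\lambda{1+\lambda}$. Lemma \ref{key} uses $(\chi_1,\chi_2)$ only through $\chi_2>0$, $\chi_1>\bar\nu$, $\tilde y_4>0$ and $y_2>0$. These inequalities are strict, uniformly in $\lambda$. They therefore persist for $(\chi_1,\chi_2)=(\kappa-\frac3{13},\frac{3\kappa}{13})$ with some absolute $\kappa\in[0.99,1)$, which we now fix. The series $q^\kappa=1/(1-\kappa\xi)$ satisfies $D_{0.3}/q^\kappa=1.3(1-\chi_1\xi-\chi_2\xi^2)$ with these values. So Lemma \ref{source} holds for $w=1$ and $\eta=0$, with $q^\kappa$ in place of $q$.
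\end{remark}

\section{Energy decay and the sharp maximum-principle}\label{s3}
Take a periodic $M\times M$ grid with $M\ge10$. Let $P$ be the average over the four nearest neighbors, so that $\Delta_h=4h^{-2}(P-I)$. The scheme of \cite{ZHAY} is
\begin{equation}\label{scheme}
\partial_\tau^{\alpha,n-\frac12}U=\frac{\varepsilon^2}2\Delta_h(U^n+U^{n-1})-f(U^{n-1},U^n),\qquad n\ge1,
\end{equation}
with the entrywise nonlinearity $f(x,y)=\frac13y^3+\frac12x^2y+\frac16x^3-\frac12(x+y)$ from \cite{LTZ21}. We always assume $k<2$, which makes \eqref{scheme} uniquely solvable \cite[Lemma 3]{ZHAY}. The scheme \emph{preserves the maximum-principle} if $\|U^0\|_\infty\le1$ implies $\|U^n\|_\infty\le1$ for all $n$.

\subsection{Energy decay}
Let $\sum\vartheta_m\xi^m=1/(\omega_0w)$. With the discrete $L^2$ norm, define
\[
\mathcal E_h^n=\frac{\varepsilon^2}2\|\nabla_hU^n\|^2+\frac14\|(U^n)^2-1\|^2+\frac{\tau^\alpha}2\sum_{s=1}^n\vartheta_{n-s}\|\partial_\tau^{\alpha,s-\frac12}U\|^2 .
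\]
By \cite[Theorem 1]{ZHAY}, every solution of \eqref{scheme} satisfies $\mathcal E_h^n\le\mathcal E_h^{n-1}$. The conditions below therefore also decide when the two properties hold together.

\subsection{Maximum-principle on arbitrary grids}
Set
\[
B=(k+b)I-bP,\qquad z=\frac b{1+k+b},\qquad R=(I+B)^{-1}=\frac1{1+k+b}\sum_{j\ge0}z^jP^j\ge0 .
\]
Every diagonal entry of $R$ equals
\[
g=g(k,b)=\frac1{M^2}\sum_{i,j=1}^M\Big(1+k+b\sin^2\frac{\pi i}M+b\sin^2\frac{\pi j}M\Big)^{-1}.
\]

\begin{lemma}\label{green}
We have $\frac1{1+k+b}\le g\le\frac1{1+k}$ and
\[
0\le g-\frac1{\AGM(1+k,1+k+2b)}\le\frac{z^M}4 .
\]
If $g\ge\frac12$, then $k\le1$ and $b\le1.18$.
\end{lemma}
\begin{proof}
The first two bounds are immediate. The return probabilities of the simple walk on $\mathbb Z^2$ have the classical generating function $\sum_m\binom{2m}m^2(z/4)^{2m}=1/\AGM(1+z,1-z)$. On the torus they are the same for $j<M$. For $j\ge M$ they are no smaller, and at most $\frac14$. This proves the estimate. Finally, $g$ decreases in $k$ and in $b$, and
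\[
g(0,1.18)\le\frac1{2.0027}+\frac14\Big(\frac{59}{109}\Big)^{10}<\frac12 .\qedhere
\]
\end{proof}

We work with $W^n=1-U^n$. One checks that $f(1-x,1-y)=\mathcal N(x,y)-x-y$, where
\[
\mathcal N(x,y)=y^2\Big(1-\frac y3\Big)+xy\Big(1-\frac x2\Big)+x^2\Big(1-\frac x6\Big).
\]
For $x,y\in[0,2]$,
\begin{equation}\label{N}
0\le\mathcal N(x,y)\le\min\Big\{\frac43(x+y),\frac32(x^2+y^2)\Big\}.
\end{equation}
With $S^n=W^n+W^{n-1}$ and $N^n=\mathcal N(W^{n-1},W^n)$, the scheme becomes
\begin{equation}\label{W}
W^n+BS^n=\sum_{m=1}^{n-1}p_mW^{n-m}+q_{n-1}W^0+kN^n .
\end{equation}
Write $W=\sum_{n\ge1}W^n\xi^n$, and define $S$ and $N$ likewise. Then $S=(1+\xi)W+\xi W^0$ and
\begin{equation}\label{gen}
\big(w+(1+\xi)B\big)W=\xi(q-B)W^0+kN .
\end{equation}

The maximum-principle follows from the next statement, in which $\widehat W^n$ is the entrywise projection of $W^n$ onto $[0,2]$.
\begin{quote}
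(P) Suppose that $W^0,\dots,W^{n-1}$ solve the scheme and have entries in $[0,2]$. If $W^n$ solves \eqref{W} with $N^n=\mathcal N(W^{n-1},\widehat W^n)$, then $W^n\ge0$.
\end{quote}
Indeed, the truncated equation has a solution by Brouwer's theorem. It is invariant under $W^m\mapsto2-W^m$ because $f$ is odd, so (P) gives $0\le W^n\le2$. The truncation is then inactive, and uniqueness identifies $W^n$ with the solution of the scheme. When proving (P), we read series involving $W$ up to order $\xi^n$.

\begin{theorem}\label{all}
If the scheme preserves the maximum-principle, then $g\ge\frac12$. It does preserve it if $g\ge\frac1{1+p}$, and in particular if $k+b\le p$.
\end{theorem}
\begin{proof}
Let $W^0=se$, where $e$ is a coordinate vector and $s>0$ is small. By the implicit function theorem, $W^1=s(2R-I)e+O(s^2)$. This has a negative entry if $g<\frac12$.

For sufficiency, let $H^n$ be the right-hand side of \eqref{W}. In the setting of (P) we have $H^n\ge pW^{n-1}$. Hence $W^n=R(H^n+W^{n-1})-W^{n-1}\ge((1+p)R-I)W^{n-1}\ge0$.
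\end{proof}

\subsection{The sharp condition}
The next lemma shows that, in the linear problem, only the first step can lose positivity.

\begin{lemma}\label{linear}
Let $0<b\le1.18$ and $0\le k\le\eta_*(\alpha)/400$. Put
\[
\zeta=\frac{k\xi}{1-c\xi},\qquad K=\big(w+(1+\xi)(B+\zeta)\big)^{-1}.
\]
Then $K/(1-c\xi)\succeq0$. The constant term of $K(q-B-\zeta)$ is $2R-I$, and all its other coefficients are nonnegative.

For $k\le\frac1{400}$, the same holds in the setting of Remark \ref{zero}, with $w=1$, $\zeta=0$ and $q^\kappa$ in place of $q$.
\end{lemma}
\begin{proof}
Let $b'=b+\frac1{200}$, $D=D_{b'}$, $T=T_{b'}$ and $Y=\frac1{200}-k-\zeta$. Then $Y$ is a positive multiple of $1-\eta$, with $\eta$ as in \eqref{eta}, and $B+\zeta=b'-(Y+bP)$. Thus
\[
K=\frac1D\sum_{j\ge0}(Y+bP)^jT^j .
\]
This series and those below converge absolutely near $\xi=0$. Lemma \ref{absorb} and \eqref{cone} give $K/(1-c\xi)\succeq0$. The constant term of $K(q-B-\zeta)$ is $R(I-B)=2R-I$.

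Since $(q-b')(1+\xi)+D=2q$, we have
\[
K(q-B-\zeta)=\frac{q-b'}DI+\frac{2q}{D^2}\sum_{i+l\ge1}A_{i,l}\,b^iY^lT^{i+l-1},\qquad A_{i,l}=\binom{i+l}lP^i .
\]
Set $A_{0,0}=0$, and $A_{i,l}=0$ for $i<0$. Counting lattice paths gives $P^2\ge\frac14I$ and $P^3\ge\frac9{16}P$. Hence
\[
Q_{i,l}:=A_{i,l}-\tfrac9{16}A_{i-2,l}\ge0 ;
\]
for $i=2$ and $l\ge1$ this uses $\binom{l+2}2\ge3$. Put $\lambda_\pm=b'\pm\frac34b$, so that $D^2(1-\frac9{16}b^2T^2)=D_{\lambda_-}D_{\lambda_+}$. With $F$ from Lemma \ref{source},
\begin{equation}\label{expand}
K(q-B-\zeta)=\frac{q-b'}DI+2F\sum_{i+l\ge1}Q_{i,l}\,b^iY^lT^{i+l-1}.
\end{equation}
The terms with $i+l=1$ are $\succeq0$ by Lemma \ref{source}. For $i+l\ge2$,
\[
FY^lT^{i+l-1}=(1+\xi)F\cdot\frac{Y^lT^{i+l-2}}D\succeq0
\]
by \eqref{cone}, since each of the $i+l-1$ factors $T$ or $1/D$ can absorb two factors $Y$.

It remains to treat the first term of \eqref{expand}, which we combine with the term $(i,l)=(2,0)$. We have $Q_{2,0}=P^2\ge\frac14I$, and $FT\succeq1/(4(1-c\xi)D)\succeq0$ by Lemma \ref{source} and \eqref{cone}. So the two terms together are $\succeq(\phi/D)I$, where
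\[
\phi=q-b'+\frac\sigma{1-c\xi},\qquad\sigma=\frac{b^2}8 .
\]
Write $\beta'=\beta_{b'}\le c^2$. If $\phi_0\ge0$, then $\phi/D\succeq0$ by Lemma \ref{absorb}(ii). Its hypothesis follows from Lemma \ref{weights}(ii) and from $q_1\ge\beta'(1-b')$.

If $\phi_0<0$, then $b'>1$, $\beta'>0$, $\sigma>0.123$ and $\phi_0=0.995-b+b^2/8>-0.011$. Let $\phi_*=\phi_0/(1+b')$. Then $\phi/D=\phi_*+\xi\tilde\phi/D$, where
\[
\tilde\phi_0=q_1+\sigma c-\phi_0\beta'>0,\qquad\tilde\phi_n=q_{n+1}+\sigma c^{n+1}+\phi_*p_{n+1}\quad(n\ge1).
\]
For $n\ge1$ we have $q_{n+1}-\beta'q_n\ge q_n/14\ge|\phi_*|p_{n+1}$. Also $\sigma c(c-\beta')\ge0.03c^2\ge|\phi_0|\beta'^2$. Therefore $\tilde\phi_n\ge\beta'\tilde\phi_{n-1}$ for all $n\ge1$, and $\tilde\phi/D\succeq0$ by Lemma \ref{absorb}(ii).

In the setting of Remark \ref{zero}, $(q^\kappa-b')(1+\xi)+D=2q^\kappa(1+\frac{1-\kappa}2\xi)$. The sum in \eqref{expand} thus acquires a factor $\succeq1$. The coefficients $\kappa^n$ satisfy all the inequalities used above for $q_n$, so the proof is otherwise unchanged.
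\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $k_0>0$ with the following property. For every $\alpha\in(0,1)$, $\varepsilon>0$, $h>0$, $M\ge10$ and $k\le k_0$, the scheme \eqref{scheme} preserves the maximum-principle if and only if $g(k,b)\ge\frac12$.
\end{theorem}
\begin{proof}
Necessity is part of Theorem \ref{all}. Assume $g\ge\frac12$ and $k\le\frac1{400}$. Then $b\le1.18$ and $\mathcal C:=2R-I\ge0$. We prove (P) in three ranges of $\alpha$, separated by $\alpha_0=\frac{1-\kappa}2$ and $\alpha_1=\frac{299}{300}$.

\emph{Case 1: $\alpha_0\le\alpha\le\alpha_1$.} Take $k\le\frac1{400}\inf_{[\alpha_0,\alpha_1]}\eta_*$. Adding $\zeta S$ to both sides of \eqref{gen} gives
\[
W=\xi K(q-B-\zeta)W^0+\frac{kK}{1-c\xi}\big(N+\xi(S-cN)\big).
\]
By \eqref{N}, $N^m\ge0$ for $m\le n$ and $cN^m\le S^m$ for $m<n$. Lemma \ref{linear} now gives $W^n\ge0$.

\emph{Case 2: $\alpha>\alpha_1$.} Here $a\le\frac1{200}$. By Theorem \ref{all} we may assume $k+b>p$. Then $\theta=z/4\ge\frac19$, so $\theta^2\ge2a$. For neighboring nodes $x,x'$, the equation $(I+B)R=I$ gives $R_{x'y}\ge\theta R_{xy}$ for all $y$. In particular $\mathcal C_{xx'}\ge\theta$. For $y\ne x$, choosing a neighbor $x'\ne y$ shows that $(\mathcal C^2)_{xy}\ge\theta^2\mathcal C_{xy}$. Also $(\mathcal C^2)_{xx}\ge4\theta^2$ and $\mathcal C_{xx}\le1$. Hence $\mathcal C^2\ge\theta^2(\mathcal C+I)$.

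Let $\Gamma=(1+p)R-I=\frac12((1+p)\mathcal C-aI)$. It follows that
\[
2\mathcal C\Gamma\ge\theta^2I,\qquad\Gamma^2\ge0,\qquad4R\Gamma=2\mathcal C\Gamma+2\Gamma\ge0 .
\]
Since $w=1-p\xi-\hat p$, equation \eqref{gen} can be written as
\[
W=(I-\xi^2\Gamma^2)^{-1}\Big[\xi(\mathcal C+\xi\mathcal C\Gamma)W^0+(R+\xi R\Gamma)\big(\xi(q-1)W^0+\hat pW+kN\big)\Big].
\]
The coefficient of $\xi^n$ on the right is nonnegative.

\emph{Case 3: $\alpha<\alpha_0$.} The memory is now too weak to absorb the nonlinear term, so we use the quadratic bound in \eqref{N}. In this case $c$, $D_\lambda$ and $T_\lambda$ refer to the kernel $1$ of Remark \ref{zero}, and $\lambda=k+b$. The symbols $w$ and $q$ keep their meaning for the given $\alpha$. The letter $C$ denotes absolute constants.

\emph{A positive majorant.} Let $K_0=(I+(1+\xi)B)^{-1}$ and
\[
Z=\frac{K_0}{(1-c\xi)(1-\kappa\xi)}=\sum_{j\ge0}Z_jP^j,\qquad Z_j=\frac{(bT_\lambda)^j}{D_\lambda(1-c\xi)(1-\kappa\xi)}=\sum_mZ_{m,j}\xi^m .
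\]
By \eqref{cone}, $(1-\kappa\xi)Z_j\succeq0$. Moreover $bT_\lambda=z(1+\xi/D_\lambda)$ and $q^\kappa/D_\lambda\succeq0$, so $Z_{j+1}\succeq zZ_j$. Therefore
\begin{equation}\label{shift}
\kappa\xi Z\preceq Z,\qquad zPZ\preceq Z,\qquad-\xi Z\preceq K_0\preceq Z,\qquad(\kappa-c)Z\preceq K_0q^\kappa\preceq Z .
\end{equation}
Together with Lemma \ref{linear}, this gives $0\preceq K_0(q^\kappa-B)\preceq5Z$. Rewrite \eqref{gen} as
\[
W=\xi K_0(q^\kappa-B)W^0+K_0q^\kappa\Theta+kK_0N,
\]
where $\Theta=(1-\kappa\xi)\big[\xi(q-q^\kappa)W^0+(1-w)W\big]$. The coefficient $\Theta^m$ involves only the levels before $m$. Since $1-\alpha\ge\kappa+\alpha_0$, Lemma \ref{weights}(ii) gives $\Theta\succeq\alpha_0\xi^2W^0$. Also $\Theta^m\le4$. Put $G=\xi W^0+\Theta$ and $V=ZG$. Then $0\le G^m\le6$, $\xi V\preceq CZ\Theta$, and
\begin{equation}\label{two}
(\kappa-c)Z\Theta-k\xi ZN\preceq W\preceq5V+kZN .
\end{equation}

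\emph{A quadratic estimate.} Let $V^{[2]}=\sum_m(V^m)^2\xi^m$, with entrywise squares. We claim that
\begin{equation}\label{quad}
ZV^{[2]}\preceq CV .
\end{equation}
Put $\theta=\kappa^{1/4}$ and $x=\theta^{-3}$. Since $\frac\lambda{1+\lambda}x^2<1$, on $|\xi|=x$ we have $|T_\lambda(\xi)|\le T_\lambda(x)\le xT_\lambda(1)$. Further,
\[
\frac{(bT_\lambda(1))^2}z\le\frac{4\lambda(1+\lambda)}{(1+2\lambda)^2}\le0.92 .
\]
Cauchy's estimate gives $Z_{m,j}^2\le C\theta^{6m}(0.92\,z\theta^{-6})^j$. The Cauchy-Schwarz inequality and $0\le P^jG^m\le6$ give
\[
V^{[2]}\preceq\frac6{(1-\theta)^2}\sum_{m,j}\theta^{-m-j}Z_{m,j}^2\,\xi^mP^jG .
\]
By \eqref{shift}, $Z\xi^mP^j\preceq\theta^{-4m}z^{-j}Z$. Thus $ZV^{[2]}\preceq C\sum_{m,j}\theta^m(0.92\,\theta^{-7})^j\,V$. The sum converges because $\kappa\ge0.99$, which proves \eqref{quad}.

\emph{Conclusion.} We show by induction that $W^m\le6V^m$ for $1\le m\le n$. Given the earlier levels, let $\mathcal T(X)$ be the solution of \eqref{W} at level $m$ with $N^m=\mathcal N(W^{m-1},\widehat X)$. For small $k$, the map $\mathcal T$ is a contraction in the maximum norm, and its fixed point is $W^m$. Suppose that $X\le6V^m$. Since $W^0\le(1+\lambda)V^1$ and $\kappa V^{i-1}\le V^i$, the bound \eqref{N} gives $N^i\le C(V^i)^2$ for all $i\le m$. The estimate \eqref{two} applies with $\mathcal T(X)$ in place of $W^m$, and $V^m$ does not depend on $X$. By \eqref{quad},
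\[
\mathcal T(X)\le(5+Ck)V^m\le6V^m
\]
for small $k$. The fixed point therefore lies in the closed invariant set $\{X\le6V^m\}$, which completes the induction.

It follows that $ZN\preceq CV$. The lower bound in \eqref{two} now gives $W\succeq(\kappa-c-Ck)Z\Theta\succeq0$ for small $k$.

In all three cases the restriction on $k$ is absolute, so the theorem is proved.
\end{proof}

\begin{corollary}\label{cor}
Let $k_0\le\frac1{400}$ be as in Theorem \ref{main}, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $h^2\le k_0\varepsilon^2$, then for every $k<2$ the maximum-principle is preserved if and only if $g\ge\frac12$. For a fixed domain and fixed $\varepsilon$, the critical value of $b$ tends to $b_*=1.176\ldots$ as $h\to0$.
\item[(ii)] For every $h$, it is preserved if $\tau^\alpha\le\frac12k_0\min\{1,h^2/\varepsilon^2\}$. It fails if $\tau^\alpha>\min\{1,0.59h^2/\varepsilon^2\}$.
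\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $g\ge\frac12$ forces $k=bh^2/(2\varepsilon^2)\le0.59k_0$, so Theorem \ref{main} applies. The limit follows from Lemma \ref{green}. For (ii), note that $\frac12<\alpha^\alpha\le\omega_0\le1$. The first condition gives $k\le k_0$ and $k+b\le1$, hence $g\ge\frac12$. The second gives $k>1$ or $b>1.18$, hence $g<\frac12$.
\end{proof}

\begin{remark}
For linear subdiffusion, that is, \eqref{scheme} with $f=0$, no smallness assumption is needed. Equation \eqref{gen} then holds with $B=b(I-P)$ and $N=0$. Lemma \ref{linear} with $k=0$ shows that the maximum-principle is preserved exactly when $g(0,b)\ge\frac12$.
\end{remark}

\section{Examples}\label{s4}
The figures below are evaluations of closed formulas.

\emph{Example 1.} In the limit $h\to0$, the largest admissible $\tau$ exceeds the bound of \cite{ZHAY} by the factor $(b_*/p)^{1/\alpha}$:
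\[
\begin{array}{c|cccc}
\alpha&0.1&0.3&0.6&0.9\\\hline
p&0.018&0.138&0.450&0.853\\
(b_*/p)^{1/\alpha}&1.3\times10^{18}&1.25\times10^3&4.96&1.43
\end{array}
\]

\emph{Example 2.} On coarse grids, the hypotheses $k<2$ and $b<p$ of \cite[Theorem 2]{ZHAY} are not sufficient. Take $\alpha=\frac12$, $\tau=\frac32$ and $h=4\varepsilon$, so that $k=\frac32$ and $b=\frac3{16}<p=\frac13$. For $U^0\equiv\frac34$, the constant $U^1$ is the zero of the increasing function $\frac23(y-\frac34)+f(\frac34,y)$. Its value at $y=1$ is $-\frac3{128}$, so $U^1>1$. By Theorem \ref{all}, the statement becomes correct if $b<p$ is replaced by $k+b\le p$.

\emph{Example 3.} The coarsening test of \cite{ZHAY} uses $\varepsilon=0.01$, $h=\frac1{200}$ and $\tau=0.05$. For $\alpha=0.9$ we get $k+b\approx0.64<p$, so the bound is guaranteed. For $\alpha=0.6$ and $\alpha=0.3$ we get $b\approx1.58$ and $b\approx4.11$. The bound was observed there for the chosen initial data, but by Theorem \ref{all} it fails for some other data.

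\section{Conclusion}\label{s5}
For $\tau^\alpha$ below an absolute constant, the SFTR-$\frac12$ scheme preserves the maximum-principle at all time levels exactly when its linearized first step does. This determines the full range of admissible steps on all sufficiently fine grids, and the limiting constant $b_*$ does not depend on $\alpha$. We have not proved that $g\ge\frac12$ suffices for all $k\le1$. For $k>k_0$, the general sufficient condition we have is $g\ge\frac1{1+p}$.

\end{document}
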